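\documentclass[11pt]{amsart}

\usepackage[left=1in, right=1in, top=1.2in, bottom=1.2in]{geometry}
\usepackage{amssymb, mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kbar}{\overline{k}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Periodic orbits and the growth of modules]{Periodic orbits of the shift and the growth of modules over noetherian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field. We construct a simple noetherian domain over $k$, a simple module $S$, and an extension of $S$ by itself whose Gelfand--Kirillov dimension exceeds that of $S$. Hence Gelfand--Kirillov dimension is not exact for noetherian algebras, and we show that it need not be an integer on their finitely generated modules. The algebra is not finitely generated. It is a skew Laurent ring built from periodic orbits that avoid more and more hypersurfaces.
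\end{abstract}

\maketitle

\section{Introduction}

\subsection{A first look at the results}
We use periodic orbits of a dynamical system to answer a question about the growth of modules. To state the main result we need the notions of \emph{Gelfand--Kirillov dimension}, of \emph{exactness}, and of a \emph{skew Laurent ring}.

Let $R$ be an algebra over a field $k$ and let $M$ be a left $R$-module. The Gelfand--Kirillov dimension of $M$ is
$$\GKdim(M)=\sup_{V,W}\ \limsup_{n\to\infty}\frac{\log\dim_k V^nW}{\log n},$$
where $V\subseteq R$ and $W\subseteq M$ run over the finite-dimensional subspaces and $1\in V$. One says that this dimension is \emph{exact} for $R$ if
\begin{equation}\label{eq:exact}
\GKdim(M)=\max\{\GKdim(M'),\GKdim(M'')\}
\end{equation}
for every short exact sequence $0\to M'\to M\to M''\to 0$ of $R$-modules. If $\sigma$ is an automorphism of a ring $A$, then the skew Laurent ring $A[t^{\pm1};\sigma]$ consists of the Laurent polynomials in $t$ over $A$, multiplied by the rule $ta=\sigma(a)t$. For us, noetherian means left and right noetherian.

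The following theorem is proved in Section~\ref{sec:algebra}.

\begin{theorem}\label{thm:main}
Let $k$ be a field and let $\theta\in(0,1]$ and $\beta\ge0$ be real numbers. If $\beta>0$, assume that $k$ has an infinite tower of separable quadratic extensions. Then there are a commutative principal ideal domain $A$ containing $k$, a $k$-automorphism $\sigma$ of $A$, and a prime element $y\in A$ such that:
\begin{enumerate}
\item[(a)] $R:=A[t^{\pm1};\sigma]$ is a simple noetherian domain with centre $k$;
\item[(b)] $S:=R/Ry$ is a simple module, and for each $\ell\ge1$ the module $M_\ell:=R/Ry^\ell$ has length $\ell$, with all composition factors isomorphic to $S$;
\item[(c)] $\GKdim(M_\ell)=2+\beta+(\ell-1)\theta$ for each $\ell\ge1$.
\end{enumerate}
\end{theorem}

Taking $\beta=0$ we obtain, over every field, an exact sequence
$$0\longrightarrow S\longrightarrow M_2\longrightarrow S\longrightarrow0\qquad\text{with}\qquad\GKdim(S)=2,\quad\GKdim(M_2)=2+\theta.$$
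Thus \eqref{eq:exact} fails for a noetherian algebra. Moreover, every real number $\alpha\ge2$ is the dimension of a cyclic module of finite length over a noetherian $k$-algebra. The hypothesis for $\beta>0$ holds for $\Q$ and for finite fields, so over these fields every such $\alpha$ is the dimension of a simple module. The same statements hold for right modules, because $R$ has an anti-automorphism that fixes $A$ and inverts $t$.

\subsection{The motivation for the problem from ring theory}
The inequality $\ge$ in \eqref{eq:exact} always holds. Equality is what allows one to treat $\GKdim$ like the dimension of the support in commutative algebra. It says that the modules of dimension at most a given number are closed under extensions, and it underlies the theory of critical modules and critical composition series. We refer to \cite[Chapter~5]{KL} and \cite[Section~2]{Rog18} for this material.

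Bergman \cite{Ber81} showed that exactness fails for general algebras, by an example that is not noetherian. In the positive direction, Tauvel \cite{Tau82} proved exactness for algebras having a filtration by finite-dimensional subspaces whose associated graded algebra is finitely generated and noetherian. This covers Weyl algebras and enveloping algebras of finite-dimensional Lie algebras. Lenagan \cite{Len84} proved exactness for noetherian algebras that satisfy a polynomial identity.

Whether the noetherian hypothesis alone suffices has remained open. Rogalski \cite[Sections~1 and~2]{Rog18} records that no noetherian algebra was known for which exactness fails. He takes exactness and integrality of the dimension of finitely generated modules as hypotheses, and suggests that they might hold for all noetherian algebras. We know of no later counterexample. Theorem~\ref{thm:main} shows that both properties can fail, over any field and even for simple domains.

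\subsection{Connections to dynamics and our results on orbits of the shift}
Modules over $A[t^{\pm1};\sigma]$ reflect the dynamics of $\sigma$ on ${\rm Spec}(A)$. For instance, a closed point with dense orbit gives a faithful simple module (see \cite{Jor93}). Bell and Ghioca \cite{BG} used this dictionary to describe the primitive ideals of skew extensions of Laurent polynomial rings. Their main dynamical result \cite[Theorem~1.2]{BG} says that, for a dominant endomorphism of a semiabelian variety in characteristic zero, no proper subvariety meets the orbits of all periodic torsion points. At the centre of their proof is a count. They find a large finite set of points with short periods, and a subvariety contains too few of these points to meet every orbit.

A similar count applies to the shift on two-sided sequences $c=(c_j)_{j\in\Z}$. If $P$ is a polynomial in the variables $y_j$ ($j\in\Z$), we write $P(c;n)$ for its value at $y_j=c_{n+j}$. We say that the orbit of $c$ \emph{avoids} $P$ if $P(c;n)\neq0$ for all $n\in\Z$.

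\begin{theorem}\label{thm:periodic}
Let $\Omega$ be a field and let $P\in\Omega[y_0,\dots,y_{r-1}]$ be a nonzero polynomial of total degree $D$. Let $T\subseteq\Omega$ be a finite set with $|T|>rD$. Then there is a sequence $c$ with entries in $T$, satisfying $c_{j+r}=c_j$ for all $j$, whose orbit avoids $P$.
\end{theorem}

A periodic orbit has only finitely many entries, so following it for a long time does not enlarge the field that the entries generate. We follow one periodic orbit after another, each avoiding more polynomials than the last. Say that a sequence $c$ in $\kbar$ has \emph{critically dense} orbit if, for each nonzero $P\in k[y_j: j\in\Z]$, there are only finitely many $n\in\Z$ with $P(c;n)=0$.

\begin{theorem}\label{thm:slow}
Let $k$ be a field. There is a sequence $c$ of elements of $\kbar$, separable over $k$, such that:
\begin{enumerate}
\item[(A)] $c_0=0$, and $c_j\ne0$ for $j\neq0$;
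\item[(B)] the orbit of $c$ is critically dense;
\item[(C)] $[k(c_j:|j|\le n):k]\le\log n$ for all large $n$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{sec:dynamics}. When $k$ is infinite the entries of $c$ will lie in $k$, so (C) is a real constraint only for finite fields.

\subsection{Further connections and remaining questions}
To pass from Theorem~\ref{thm:slow} to Theorem~\ref{thm:main}, we choose a formal arc through the point $c$ and let $A$ be the ring of rational functions that are regular along all shifts of this arc. The growth of $S$ is determined by the values of these functions along the orbit. By (B) and (C), almost all values of a given function lie in small algebraic extensions of $k$. The growth of $M_2$ also depends on first derivatives along the arc. Since there are infinitely many variables, we can prescribe these derivatives independently of the values.

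Several ingredients have well-known precedents. Critical density as a source of noetherian rings comes from \cite{ASZ} and \cite{Rog04}. Building principal ideal domains by intersecting valuation rings is a classical device (see, for example, \cite{Hei74}). Prescribing a growth exponent by means of a sparse set of integers goes back to Borho and Kraft \cite{BK76}. An earlier theorem on orbits avoiding a hypersurface, for automorphisms of tori over finite fields, is due to Roseblade \cite{Ros73}.

Our algebra is not finitely generated, and its own Gelfand--Kirillov dimension is infinite (Remark~\ref{rem:limits}). We do not decide whether exactness holds under the additional hypothesis that the noetherian algebra is finitely generated, or that it has finite dimension $\GKdim(R)$. Nor do we decide whether $\GKdim(R)$, when finite, must be an integer.

\section{Proofs of Theorems~\ref{thm:periodic} and \ref{thm:slow}}
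\label{sec:dynamics}

We begin with the count.

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Identify the sequences in $T$ satisfying $c_{j+r}=c_j$ with the points $(c_0,\dots,c_{r-1})$ of $T^r$. The shift acts by cyclic permutation of the coordinates, so each orbit has at most $r$ points. A nonzero polynomial of total degree $D$ has at most $D|T|^{r-1}$ zeros in $T^r$ (see \cite{Sch80}). Hence the orbits that contain a zero of $P$ cover at most $rD|T|^{r-1}<|T|^r$ points. Any of the remaining points has the required property.
\end{proof}

Next we show how to move from one periodic orbit to another. A \emph{word} is a finite sequence of field elements. We write $u^\infty$ for the two-sided periodic sequence obtained by repeating the word $u$.

\begin{lemma}\label{lem:bridge}
Let $\Omega$ be an infinite field and let $P\in\Omega[y_0,\dots,y_{r-1}]$. Let $u$ and $u'$ be words in $\Omega$ of length at least $r$ such that the orbits of $u^\infty$ and $(u')^\infty$ avoid $P$. Then there is a word $w$ in $\Omega^*$ of length $r$ such that $P$ does not vanish on any string of $r$ consecutive letters of $uwu'$.
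\end{lemma}

\begin{proof}
Treat the letters of $w$ as indeterminates. A string of $r$ consecutive letters of $uwu'$ lies in $uw$ or in $wu'$. In the first case, substituting the first $r$ letters of $u$ for $w$ turns it into a string of $u^\infty$. In the second case, substituting the last $r$ letters of $u'$ turns it into a string of $(u')^\infty$. So the value of $P$ on each string is a nonzero polynomial in the letters of $w$. Since $\Omega$ is infinite, there is a point of $(\Omega^*)^r$ at which none of these finitely many polynomials vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
If $k$ is finite, let $\Omega=\kbar$. If $k$ is infinite, let $\Omega$ be a countably infinite subfield of $k$. In both cases $\Omega$ is countably infinite and its elements are separable over $k$.

List the nonzero elements of $\Omega[y_0,y_1,\dots]$ as $P_1,P_2,\dots$ and put $Q_m=P_1\cdots P_m$. Choose $r_1<r_2<\cdots$ with $Q_m\in\Omega[y_0,\dots,y_{r_m-1}]$. By Theorem~\ref{thm:periodic} there is a word $u_m$ in $\Omega^*$ of length $r_m$ such that the orbit of $u_m^\infty$ avoids $Q_m$. The orbit of $u_{m+1}^\infty$ also avoids $Q_m$, because $Q_m$ divides $Q_{m+1}$. Let $w_m$ be the word given by Lemma~\ref{lem:bridge} for $Q_m$, $u_m$ and $u_{m+1}$.

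Let $F_m$ be the finite extension of $k$ generated by the letters of $u_1,w_1,\dots,u_m,w_m$, and choose integers $N_m\ge\exp([F_{m+1}:k])$. Define
$$c_1c_2c_3\cdots:=u_1^{N_1}w_1\,u_2^{N_2}w_2\,u_3^{N_3}w_3\cdots,\qquad c_0:=0,\qquad c_{-j}:=c_j,$$
where $u^N$ denotes $N$ consecutive copies of $u$. We call $u_m^{N_m}w_m$ the $m$-th block. Property (A) is clear. If the position $n$ lies in the $m$-th block with $m\ge2$, then $n\ge N_{m-1}$, and so
$$[k(c_j:|j|\le n):k]\le[F_m:k]\le\log n.$$
This proves (C).

It remains to prove (B). If $n$ lies in the $m$-th block, then the string $c_n\cdots c_{n+r_m-1}$ lies in $u_m^{N_m}$ or in $u_mw_mu_{m+1}$. Hence $Q_m(c;n)\ne0$. It follows that $P_i(c;n)\neq0$ whenever $n$ lies in the $i$-th block or a later one.

After shifting the variables, we see that each nonzero $P\in\Omega[y_j:j\in\Z]$ satisfies $P(c;n)\neq0$ for all large positive $n$. The same holds for large negative $n$. Indeed, $P(c;-n)=P^*(c;n)$, where $P^*$ is obtained from $P$ by replacing each $y_j$ with $y_{-j}$.

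If $k$ is finite, then $k\subseteq\Omega$ and we are done. If $k$ is infinite, write a nonzero $P\in k[y_j:j\in\Z]$ as $\sum_ib_iH_i$, where the $b_i\in k$ are linearly independent over $\Omega$ and the $H_i$ are nonzero polynomials over $\Omega$. Then $P(c;n)=0$ forces $H_1(c;n)=0$, which happens only finitely often.
\end{proof}

For the case $\beta>0$ of Theorem~\ref{thm:main}, we let the field generated by the entries grow at a prescribed rate. The notation $f\ll g$, or $g\gg f$, means that $f(n)\le Cg(n)$ for some constant $C$ and all large $n$.

\begin{prop}\label{prop:beta}
Let $k$ and $\beta$ be as in Theorem~\ref{thm:main}. There are a sequence $c$ of elements of $\kbar$, separable over $k$, and a set $I$ of positive integers, such that {\rm(A)} and {\rm(B)} of Theorem~\ref{thm:slow} hold and, with $I_n:=I\cap[1,n]$:
\begin{enumerate}
\item[(i)] $[k(c_j:|j|\le n):k]\ll n^\beta\log n$;
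\item[(ii)] $[k(c_j):k]\le j$ for all large $j\notin I$;
\item[(iii)] $n^\beta\ll2^{|I_n|}\ll n^\beta$ and $\sum_{j\in I_n}j\ll n$;
\item[(iv)] the products $\prod_{j\in C}c_j$, for $C\subseteq I_n$, are linearly independent over $k$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $c'$ be a sequence as in Theorem~\ref{thm:slow}. If $\beta=0$, take $c=c'$ and $I=\emptyset$.

Suppose that $\beta>0$, and let $k=E_0\subset E_1\subset\cdots$ be a tower of separable quadratic extensions in $\kbar$. For $i\ge1$, choose $\gamma_i$ with $E_i=k(\gamma_i)$ and put $j_i=i+\lceil2^{i/\beta}\rceil$. Let $I=\{j_1,j_2,\dots\}$. Define $c_{j_i}=\gamma_i$, and $c_j=c'_j$ for $j\notin I$.

Properties (A) and (ii) are inherited from $c'$. Since $j_i$ lies between two constant multiples of $2^{i/\beta}$, we have (iii). Then (i) follows from (iii) and (C). The products in (iv) form a $k$-basis of $E_{|I_n|}$, because $\{1,\gamma_i\}$ is a basis of $E_i$ over $E_{i-1}$.

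To prove (B), let $P\in k[y_{-r},\dots,y_r]$ be nonzero. For large $|n|$ we have $P(c';n)\ne0$, and the interval $[n-r,n+r]$ contains at most one element of $I$. If it contains none, then $P(c;n)=P(c';n)\neq0$. Suppose that it contains $j_i$. Substitute $c'_{n+j}$ for every variable $y_j$ except $y_{j_i-n}$. This gives a polynomial in one variable, which is nonzero because it does not vanish at $c'_{j_i}$. Its degree is at most $\deg P$, and its coefficients generate an extension of $k$ of degree at most $\log(j_i+2r)$. If it vanishes at $\gamma_i$, then $2^i\le\deg(P)\log(j_i+2r)$. This holds for only finitely many $i$, and (B) follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:algebra}

Fix $k$, $\theta$ and $\beta$ as in Theorem~\ref{thm:main}, and take $c$ and $I$ from Proposition~\ref{prop:beta}. Let $\mu_j\in k[X]$ be the minimal polynomial of $c_j$. Let
$$K=k(y_j:j\in\Z),$$
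and let $\sigma$ be the $k$-automorphism of $K$ with $\sigma(y_j)=y_{j+1}$.

We first choose the arc through $c$. Let $L=\kbar(s)$, with $s$ an indeterminate, and put
$$J=\{0\}\cup\{\lfloor i^{1/\theta}\rfloor:i\ge1\},\qquad
\delta_j=\begin{cases}s^{2^j-1}&\text{if }j\in J,\\0&\text{if }j\in\Z\setminus J.\end{cases}$$
Then $\delta_0=1$, $\delta_1=s$, and
\begin{equation}\label{eq:J}
|J\cap[0,n]|=n^\theta+O(1).
\end{equation}

Let $k_0$ be the prime field of $k$. Since $k_0[[\eps]]$ is uncountable and $k_0(\eps)$ is countable, there are series $\eta_j\in k_0[[\eps]]$, for $j\in\Z$, that are algebraically independent over $k_0(\eps)$. They remain algebraically independent over $L(\eps)$. Indeed, expanding a relation over $L[\eps]$ in a $k_0$-basis of $L$ gives relations over $k_0[\eps]$. We therefore have an embedding of fields over $k$,
\begin{equation}\label{eq:arc}
\iota:K\longrightarrow L((\eps)),\qquad\iota(y_j)=c_j+\delta_j\eps+\eta_j\eps^2.
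\end{equation}
For $n\in\Z$, let $v_n$ be the valuation of $K$ given by $v_n(f)=\ord_\eps\iota(\sigma^n(f))$. Define
$$A:=\{f\in K:v_n(f)\ge0\text{ for all }n\in\Z\},\qquad y:=y_0.$$
The ring $A$ contains $k[y_j:j\in\Z]$. Since $v_n\circ\sigma=v_{n+1}$, we have $\sigma(A)=A$.

\begin{lemma}\label{lem:pid}
The ring $A$ is a principal ideal domain whose maximal ideals are the distinct ideals $y_jA$, for $j\in\Z$. Moreover, $y^\ell A=\{a\in A:v_0(a)\ge\ell\}$ for each $\ell\ge1$.
\end{lemma}

\begin{proof}
If $P$ is a polynomial, then $\iota(\sigma^n(P))$ has constant term $P(c;n)$. So by (B), each $f\in K^*$ has $v_n(f)=0$ for all but finitely many $n$. By (A) and the equality $\delta_0=1$, we have $v_n(y_j)=1$ if $n=-j$, and $v_n(y_j)=0$ otherwise. Consequently,
$$f=u\prod_{j\in\Z}y_j^{\,v_{-j}(f)}\quad\text{with }u\in A^*.$$
Thus $A$ is a unique factorization domain whose prime elements, up to units, are the $y_j$. This also gives the last assertion of the lemma.

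Let $j\ne0$. Then $v_0(\mu_j(y_j))\ge1$, so $\mu_j(y_j)\in y_0A$. Since $c_j\neq0$, the constant term of $\mu_j$ is nonzero, and hence $y_j$ is invertible modulo $y_0$. Every element of $A\setminus y_0A$ is a unit times a product of such $y_j$. So $y_0A$ is maximal, and applying powers of $\sigma$ shows that each $y_jA$ is maximal. Any nonzero prime ideal contains some $y_j$, so there are no other maximal ideals.

Finally, let $\mathfrak a$ be a nonzero ideal and let $g$ be a greatest common divisor of its elements. The ideal $g^{-1}\mathfrak a$ lies in no $y_jA$, so $\mathfrak a=gA$.
\end{proof}

Let $R=A[t^{\pm1};\sigma]$ and $M_\ell=R/Ry^\ell$. Since $R=\bigoplus_jt^jA$, we have
\begin{equation}\label{eq:module}
M_\ell=\bigoplus_{j\in\Z}t^j(A/y^\ell A),\qquad a\cdot t^j\,\overline b=t^j\,\overline{\sigma^{-j}(a)b}\quad(a,b\in A).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}~{\rm(a)} and {\rm(b)}]
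A skew Laurent ring over a noetherian domain is a noetherian domain (see \cite[Theorem~1.4.5]{MR}). For $f=\sum_ia_it^i\in R$ we have
\begin{equation}\label{eq:commutator}
y_0f-fy_0=\sum_ia_i(y_0-y_i)t^i.
\end{equation}
So a central element lies in $A$ and is fixed by $\sigma$. A rational function fixed by $\sigma$ cannot depend on any of the variables, and hence the centre of $R$ is $k$.

Let $\mathfrak b$ be a nonzero ideal of $R$, and choose a nonzero $f=\sum_i a_it^i\in\mathfrak b$ with as few terms as possible. Multiplying by a power of $t$, we may assume that $a_0\ne0$. The element \eqref{eq:commutator} lies in $\mathfrak b$ and has fewer terms, so it is zero and $f\in A$. For large $N$, the elements $f$ and $\sigma^N(f)=t^Nft^{-N}$ of $\mathfrak b$ have no common prime factor. By Lemma~\ref{lem:pid}, $\mathfrak b=R$. This proves (a).

For $\ell=1$, the summands in \eqref{eq:module} are simple $A$-modules with the distinct annihilators $y_jA$. A nonzero submodule of $S=M_1$ therefore contains one of them. Since the powers of $t$ permute the summands transitively, $S$ is simple. Right multiplication by $y^i$ induces an isomorphism $R/Ry\to Ry^i/Ry^{i+1}$, and (b) follows.
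\end{proof}

We now compute the growth. Fix $\ell\ge1$, and let $m$ be the image of $1$ in $M_\ell$. Let
$$\rho:A\longrightarrow L[\eps]/(\eps^\ell)$$
be the reduction of $\iota$ modulo $\eps^\ell$. By Lemma~\ref{lem:pid}, the kernel of $\rho$ is $y^\ell A$. So we may compute dimensions in each summand of \eqref{eq:module} after applying $\rho$.

\begin{lemma}\label{lem:upper}
We have $\GKdim(M_\ell)\le2+\beta+(\ell-1)\theta$.
\end{lemma}

\begin{proof}
Every finite-dimensional subspace of $R$ lies in a power of a space $V$ spanned by $1,t,t^{-1}$ and a finite set $U\subset A$. Since $M_\ell=Rm$, it suffices to bound $\dim_kV^nm$ for such a space $V$.

Let $W_n\subseteq A$ be the $k$-span of all products of at most $n$ elements $\sigma^i(u)$, with $u\in U$ and $|i|\le n$. Moving the powers of $t$ to the left, we see that $V^n\subseteq\sum_{|j|\le n}t^jW_n$. Hence
\begin{equation}\label{eq:weights}
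\dim_kV^nm\le(2n+1)\dim_k\rho(W_n).
\end{equation}

Choose $r$ such that each $u\in U$ can be written as $P_u/Q_u$ with $P_u,Q_u\in k[y_{-r},\dots,y_r]$. Put $k_n=k(c_j:|j|\le n+r)$. Let $\Lambda_n$ be the $k_n$-subalgebra of $L[\eps]/(\eps^\ell)$ generated by the elements $\delta_j\eps$ with $j\in J\cap[0,n+r]$. Any product of $\ell$ of these generators is zero. So \eqref{eq:J} and Proposition~\ref{prop:beta}~(i) give
\begin{equation}\label{eq:Lambda}
\dim_k\Lambda_n\le[k_n:k]\,\bigl(1+|J\cap[0,n+r]|\bigr)^{\ell-1}\ll n^{\beta+(\ell-1)\theta}\log n.
\end{equation}

The algebra $\Lambda_n$ contains $\eps=\delta_0\eps$, and the $\eta_j$ have coefficients in $k_0$. Hence $\rho(y_j)\in\Lambda_n$ for $|j|\le n+r$. Furthermore, an element of $\Lambda_n$ with nonzero constant term is invertible in $\Lambda_n$. It follows that
$$\rho(\sigma^i(u))\in\Lambda_n\qquad\text{whenever }u\in U,\ |i|\le n\text{ and }Q_u(c;i)\neq0.$$

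By (B), only finitely many pairs $(u,i)\in U\times\Z$ satisfy $Q_u(c;i)=0$. The corresponding elements $\rho(\sigma^i(u))$ are polynomials in $\eps$ with coefficients in $\kbar(s)$. Choose a finite extension $k'$ of $k$, an integer $D$, and a nonzero $h\in k'[s]_{\le D}$ such that all of these coefficients lie in $h^{-1}k'[s]_{\le D}$. Here $k'[s]_{\le D}$ is the space of polynomials of degree at most $D$. None of these choices depends on $n$.

A product of at most $n$ of the exceptional elements has its coefficients in $h^{-n}k'[s]_{\le Dn}$. Therefore $\rho(W_n)$ lies in the span of $h^{-n}k'[s]_{\le Dn}\cdot\Lambda_n$, and
$$\dim_k\rho(W_n)\le[k':k]\,(Dn+1)\dim_k\Lambda_n.$$
Together with \eqref{eq:weights} and \eqref{eq:Lambda}, this gives $\dim_kV^nm\ll n^{2+\beta+(\ell-1)\theta}\log n$.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\GKdim(M_\ell)\ge2+\beta+(\ell-1)\theta$.
\end{lemma}

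\begin{proof}
By \eqref{eq:arc},
\begin{equation}\label{eq:derivative}
\iota(\mu_j(y_j))\equiv\mu_j'(c_j)\,\delta_j\,\eps\pmod{\eps^2},
\end{equation}
and $\mu_j'(c_j)\ne0$ because $c_j$ is separable over $k$. By Lemma~\ref{lem:pid}, the element $z:=\mu_1(y_1)/y_0$ lies in $A$. The constant term of $\iota(z)$ is $\mu_1'(c_1)s$. Let $V$ be the span of $1,t,t^{-1},y_0$ and $z$.

Let $n$ be large and put $J_n=(J\setminus I)\cap(n/2,n]$. Proposition~\ref{prop:beta}~(iii) gives $|I_n|\ll\log n$, so $|J_n|\gg n^\theta$ by \eqref{eq:J}. For a subset $B\subseteq J_n$ with $|B|=\ell-1$, a subset $C\subseteq I_n$, and an integer $e$ with $0\le e\le n$, define
$$a_{B,C,e}=z^e\prod_{j\in B}\mu_j(y_j)\prod_{j\in C}y_j\ \in A.$$
By \eqref{eq:derivative},
$$\rho(a_{B,C,e})=\lambda_{B,e}\Bigl(\prod_{j\in C}c_j\Bigr)s^{\,e+\sum_{j\in B}2^j-(\ell-1)}\,\eps^{\ell-1},$$
where $\lambda_{B,e}\in\kbar^{\,*}$ does not depend on $C$. The sum $\sum_{j\in B}2^j$ is a multiple of $2^{\lfloor n/2\rfloor+1}$, which exceeds $n$. So the exponent of $s$ determines both $e$ and $B$. By Proposition~\ref{prop:beta}~(iv), the elements $\rho(a_{B,C,e})$ are therefore linearly independent over $k$. Then \eqref{eq:module} shows that the elements
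$$t^ia_{B,C,e}\,m\qquad(0\le i\le n)$$
of $M_\ell$ are linearly independent as well.

We next bound the lengths of these elements. For $j\in J_n$, Proposition~\ref{prop:beta}~(ii) gives $\mu_j(y_j)=t^j\mu_j(y_0)t^{-j}\in V^{3n}$. For $j\in I_n$ we have $y_j=t^jy_0t^{-j}\in V^{2j+1}$, and $\sum_{j\in I_n}(2j+1)\ll n$ by Proposition~\ref{prop:beta}~(iii). So there is an integer $N$, independent of $n$, such that all the elements $t^ia_{B,C,e}$ lie in $V^{Nn}$. We conclude that
$$\dim_kV^{Nn}m\ \ge\ (n+1)^2\binom{|J_n|}{\ell-1}2^{|I_n|}\ \gg\ n^{2+\beta+(\ell-1)\theta},$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~{\rm(c)}]
Combine Lemmas~\ref{lem:upper} and \ref{lem:lower}.
\end{proof}

\begin{remark}\label{rem:limits}
The algebra $R$ contains a polynomial ring in infinitely many variables, so $\GKdim(R)=\infty$. It is also not finitely generated over $k$. Otherwise $A$ would be generated by the shifts of a finite set $U$. The proof of Lemma~\ref{lem:upper}, with $\ell=1$, would then embed the field $A/yA$ in a ring $\kbar[s,h^{-1}]$. Every subfield of such a ring is algebraic over $k$, whereas the residue of $z$ is transcendental.
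\end{remark}

\end{document}
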